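\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[in]{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\one}{\mathbf 1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fw}{\mathfrak w}

\begin{document}

\title{Koszul Orlik--Solomon algebras of non-free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been asked whether a hyperplane arrangement with a Koszul Orlik--Solomon algebra must be free, and whether its Poincar\'e polynomial must split into linear factors. We show that both implications fail for arrangements over finite fields. Over every sufficiently large finite field we construct a line arrangement whose Orlik--Solomon algebra, with coefficients of characteristic zero, is Koszul, and whose Poincar\'e polynomial has an irreducible quadratic factor. The proof replaces the commutation relations of the holonomy Lie algebra by the vanishing of products, and controls the resulting algebra by spectral expansion. For complex arrangements the questions remain open.
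\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Orlik--Solomon algebra of a hyperplane arrangement, introduced in \cite{OS}, depends only on the intersection lattice. For a complex arrangement it is the cohomology ring of the complement. Its Koszul property then means that the complement is a rational $K(\pi,1)$ space \cite{PY}, and it implies the lower central series formula for the fundamental group \cite{SY}. For a long time the only known source of this property was supersolvability, which is equivalent to the existence of a quadratic Gr\"obner basis in the standard generators \cite{BZ,Peeva}. Supersolvable arrangements are free, and the Poincar\'e polynomial of a free arrangement splits into linear factors over the integers \cite{OT}.

Le, Lowen and McCullough \cite{LLM}, building on work of Falk and Proudfoot \cite{FP}, recently found non-supersolvable arrangements with Koszul Orlik--Solomon algebras. Their examples are obtained from supersolvable ones by truncations and parallel connections, and the Poincar\'e polynomials still split. This leaves two questions, raised in \cite[Sec.~9]{LLM}. Must an arrangement with a Koszul Orlik--Solomon algebra be free? Must its Poincar\'e polynomial at least split into linear factors \cite[Question~9.3]{LLM}? As is explained there, the first implication was once asserted in the literature, on the basis of a claim that turned out to be incorrect.\\[1ex]
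Our main result, Theorem \ref{th:main}, answers both questions in the negative for arrangements over finite fields of every characteristic. The examples consist of the line at infinity and all lines in $\bF_q^2$ that have a slope in a suitable set and miss the origin. The questions of \cite{LLM} are formulated for complex arrangements, and we do not settle that case; Remark \ref{rem:complex} explains why the method does not reach it.\\[1ex]
For a line arrangement, the Koszul property amounts to the injectivity of one linear map over the enveloping algebra $U$ of the holonomy Lie algebra; see Section \ref{sec:rec}. In Section \ref{sec:expansion} we pass to the quotient $P$ of $U$ in which each defining relation $x\sigma=\sigma x$ is replaced by $x\sigma=\sigma x=0$. Theorem \ref{th:annihilation} describes the syzygies of $P$ when certain graphs attached to the arrangement are good expanders. The point of passing to $P$ is that its relation spaces in neighbouring tensor positions have almost commuting projections, which is not true for $U$. The spectral estimate that exploits this is the finite-size argument for spin chains \cite{Knabe,FNW}. It is related to Garland's method \cite{Garland} and to the angle criteria of \cite{DJ,Kassabov}.\\[1ex]
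In Section \ref{sec:filtration} we filter the module $P\otimes U$, and show that the leading term of a non-linear syzygy of $U$ gives a compatible family of local syzygies, one for each point and each line. This leads to the Koszulness criterion of Theorem \ref{th:criterion}. In Section \ref{sec:freeness} we verify the criterion for our arrangements.

\section{Recollections}\label{sec:rec}

Arrangements may be defined over any field. All algebras and vector spaces are defined over $\bC$. The Koszul property is invariant under field extensions, so our results hold for any coefficient field of characteristic zero.

\subsection{Line arrangements}

Throughout, $\cA$ is a finite set of lines in a projective plane, not all concurrent. Equivalently, it is a central arrangement of rank three. A \emph{line} means an element of $\cA$ unless stated otherwise, and a \emph{point} means an intersection point of two lines. A \emph{vertex} is a point or a line, and a \emph{flag} is a pair $f=(a,p)$ of a line $a$ and a point $p\in a$. We write $m_p$ for the number of lines through $p$, and $n_a$ for the number of points on $a$.

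Declare one of the lines to be at infinity. The Poincar\'e polynomial of $\cA$ is
\begin{equation}\label{eq:poincare}
\pi(\cA,t)=(1+t)(1+b_1t+b_2t^2),\qquad b_1=|\cA|-1,\qquad b_2=\sum_{p\text{ affine}}(m_p-1).
\end{equation}
By Terao's factorization theorem \cite[Th.~4.137]{OT}, if $\cA$ is free then $\pi(\cA,t)$ splits into linear factors over $\mathbb Z$. The Orlik--Solomon algebra is the tensor product of an exterior algebra on one generator with an algebra $\bar A$ whose Hilbert series is $1+b_1t+b_2t^2$.

\subsection{Holonomy Lie algebras and the Koszul property}

Let $\bV$ be the Hilbert space with an orthonormal basis $x_a$, $a\in\cA$. We put
\[
\sigma_p=\sum_{a\ni p}x_a,\qquad \one=\sum_{a\in\cA}x_a,\qquad V=\bV/\bC\one,
\]
and use the same letters for the images of vectors in $V$. In $\bV$ we have
\begin{equation}\label{eq:sum}
\sum_{p\in a}\sigma_p=(n_a-1)x_a+\one .
\end{equation}
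To each vertex we attach a subspace of $\bV$:
\[
Y_p=\langle x_a: a\ni p\rangle,\qquad Y_a=\langle x_a,\ \sigma_p: p\in a\rangle .
\]
The vectors $x_a$ and $\sigma_p-x_a$, $p\in a$, form an orthogonal basis of $Y_a$. By \eqref{eq:sum}, the vectors $\one$ and $\sigma_p$, $p\in a$, form another basis.

Let $R\subset V\otimes V$ be spanned by the tensors $r_f=x_a\otimes\sigma_p-\sigma_p\otimes x_a$, where $f=(a,p)$ runs over all flags. They satisfy
\begin{equation}\label{eq:gauge}
\sum_{p\in a}r_{a,p}=0,\qquad \sum_{a\ni p}r_{a,p}=0 .
\end{equation}
The algebra $U=T(V)/(R)$ is the enveloping algebra of the graded Lie algebra $\fh$ with the same presentation, which is the holonomy Lie algebra of $\cA$ modulo its central element $\one$. The quadratic dual $U^!$ surjects onto $\bar A$, and this map is bijective in degrees at most two \cite{SY}. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $U$ is a domain, and it is a free module with a homogeneous basis over the enveloping algebra of any graded subalgebra of $\fh$.

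For a right $U$-module $N$ we consider the map
\[
\partial\colon N\otimes R\to N\otimes V,\qquad \partial(u\otimes r_{a,p})=ux_a\otimes\sigma_p-u\sigma_p\otimes x_a .
\]

\begin{lem}\label{lem:koszul}
If $\partial\colon U\otimes R\to U\otimes V$ is injective, then the Orlik--Solomon algebra of $\cA$ is Koszul.
\end{lem}

\begin{proof}
The sequence $U\otimes R\to U\otimes V\to U\to\bC\to0$ is exact for every quadratic algebra \cite{PP}. If $\partial$ is injective, it is a linear free resolution of length two. Then $U$ is Koszul and $U^!$ vanishes in degrees above two. Hence $\bar A=U^!$ is Koszul, and so is its tensor product with an exterior algebra.
\end{proof}

In the terminology of Anick \cite{Anick}, the injectivity of $\partial$ says that a basis of $R$ is strongly free.

\subsection{Angles between subspaces}

Let $E,E'$ be subspaces of a finite-dimensional Hilbert space, and let $e,e',e''$ be the orthogonal projections onto $E$, $E'$, $E\cap E'$. We put
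\[
\cos(E,E')=\|ee'-e''\| .
\]
This is the largest singular value different from $1$ of the matrix of inner products between orthonormal bases of $E$ and $E'$, or zero if there is none. Its square is thus the largest eigenvalue of $ee'e$ different from $1$. It vanishes exactly when $e$ and $e'$ commute, and then we say that $E$ and $E'$ \emph{commute}. If both subspaces split along an orthogonal decomposition, the cosine is the maximum of the cosines of the summands. We shall use the inequality
\begin{equation}\label{eq:fnw}
ee'+e'e\ge-\cos(E,E')\,(e+e')
\end{equation}
of \cite[Lem.~6.3]{FNW}.

\begin{lem}\label{lem:pairwise}
Let $E_1,\dots,E_N$ be subspaces with $\cos(E_i,E_j)\le\frac1{16}$ for all $i,j$, each of which commutes with all but at most $8$ of the others. If $v_i\in E_i$ and $\sum_iv_i=0$, then there are vectors $v_{ij}=-v_{ji}\in E_i\cap E_j$ with $v_i=\sum_{j\ne i}v_{ij}$.
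\end{lem}

\begin{proof}
By induction on $N$, it is enough to prove that
\[
E_N\cap\sum_{i<N}E_i=\sum_{i<N}E_N\cap E_i .
\]
Let $e_i$ be the projection onto $E_i$ and put $H=\sum_{i<N}e_i$. Products of commuting projections are non-negative, so \eqref{eq:fnw} gives $H^2\ge(1-\frac8{16})H$. Therefore $H\ge\frac12$ on its image $\sum_{i<N}E_i$.

Let $v$ be a vector of the left hand side that is orthogonal to the right hand side. Then $e_iv=0$ if $E_i$ commutes with $E_N$, and $\|e_iv\|\le\frac1{16}\|v\|$ otherwise. Hence $\frac12\|v\|^2\le\langle Hv,v\rangle\le\frac8{256}\|v\|^2$, and $v=0$.
\end{proof}

\section{Expansion and annihilation}\label{sec:expansion}

\subsection{Expanding arrangements}

Let $a\ne b$ be two lines. We define a matrix $M_{a,b}$ whose rows are indexed by the points of $a$ other than $a\cap b$, and whose columns are indexed by the points of $b$ other than $a\cap b$. Its entry at $(p,p')$ is $((m_p-1)(m_{p'}-1))^{-1/2}$ if a line of $\cA$ passes through $p$ and $p'$, and zero otherwise. This is the normalized adjacency matrix of a bipartite graph, so its largest singular value is $1$.

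Put $\delta=2^{-9}$. We call $\cA$ \emph{expanding} if $m_p-1\ge1/\delta$ for all points $p$, and the second largest singular value of every matrix $M_{a,b}$ is at most $\delta$. In that case also $n_a-1\ge1/\delta$, since the lines through a point outside $a$ meet $a$ in distinct points.

We consider two subspaces of $\bV\otimes\bV$,
\[
S=\bigoplus_ax_a\otimes Y_a,\qquad S'=\bigoplus_aY_a\otimes x_a .
\]
We also let $\bW\subset\bV^{\otimes3}$ be the span of all subspaces $Y_a\otimes x_a\otimes Y_a$, all subspaces $Y_p\otimes\sigma_p\otimes Y_p$, and all decomposable tensors with a factor $\one$.

\begin{prop}\label{prop:angles}
Suppose that $\cA$ is expanding, and let $E,E'\in\{S,S'\}$.
\begin{enumerate}
\item For distinct lines $a,b$ meeting at $p$, we have $Y_a\cap Y_b=\langle\one,\sigma_p\rangle$. We have $Y_a\cap Y_p=\langle x_a,\sigma_p\rangle$ if $p\in a$, and $Y_a\cap Y_p=0$ otherwise. For distinct points, $Y_p\cap Y_{p'}=\langle x_a\rangle$ if a line $a$ contains both, and $Y_p\cap Y_{p'}=0$ otherwise.
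\item The space $S\cap S'$ is spanned by the tensors $x_a\otimes x_a$ and $\sigma_p\otimes\sigma_p$.
\item We have $(E\otimes\bV)\cap(\bV\otimes E')\subset\bW$.
\item For all vertices $v,v'$, each of the pairs
\[
(Y_v,Y_{v'}),\qquad (S,S'),\qquad (\bV\otimes Y_v,E),\qquad (E\otimes\bV,\bV\otimes E')
\]
has cosine at most $\sqrt{2\delta}=\frac1{16}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{One tensor factor.} Let $a\neq b$ meet at $p$. Both $Y_a$ and $Y_b$ split along $\bV=Y_p\oplus Y_p^\perp$. Their parts in $Y_p$ are the planes $\langle x_a,\sigma_p\rangle$ and $\langle x_b,\sigma_p\rangle$, which meet along $\sigma_p$ and have cosine $1/(m_p-1)$. Their parts in $Y_p^\perp$ both contain $\one-\sigma_p$, and have orthonormal bases whose matrix of inner products is $M_{a,b}$. Therefore
\begin{equation}\label{eq:YaYb}
Y_a\cap Y_b=\langle\one,\sigma_p\rangle,\qquad \cos(Y_a,Y_b)\le\delta .
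\end{equation}
Any two subspaces $Y_p,Y_{p'}$ commute, and so do $Y_a,Y_p$ for $p\in a$. If $p\notin a$, the lines $b\ni p$ meet $a$ in distinct points. The projections of the vectors $x_b$ to $Y_a$ are then pairwise orthogonal and have squared norms at most $\delta$. Hence $Y_a\cap Y_p=0$ and $\cos(Y_a,Y_p)\le\sqrt\delta$. This proves (1) and the first case of (4).

\emph{Two tensor factors.} The space $\bV\otimes\bV$ is the orthogonal sum of the span of all $x_a\otimes x_a$ and of the blocks $\langle x_a\otimes x_b:a\ne b,\ a\cap b=p\rangle$. Both $S$ and $S'$ split accordingly, and both contain the first summand. In the block of $p$ they have the orthogonal bases $x_a\otimes(\sigma_p-x_a)$ and $(\sigma_p-x_b)\otimes x_b$. After normalization, the matrix of inner products is $(J-I)/(m_p-1)$, where $J$ is the matrix of ones. Its singular values are $1$, taken once, and $1/(m_p-1)$. This proves (2) and the second case of (4).

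The pair $(\bV\otimes Y_v,S)$ splits along the first factor into the pairs $(Y_v,Y_a)$, which we have already treated. The pair $(\bV\otimes Y_v,S')$ is the mirror image of $(Y_v\otimes\bV,S)$. If $v$ is a point, these two subspaces commute. Let $v=a$ be a line, and write $e_b$ for the projection onto $Y_b$. The compression to $Y_a\otimes\bV$ of the projection onto $S$ is block diagonal. On $x_a\otimes\bV$ it acts as $e_a$, and on $(\sigma_p-x_a)\otimes\bV$ it acts as
\[
\frac1{m_p-1}\sum_{b\ni p,\ b\ne a}e_b .
\]
This operator is the identity on $\langle\one,\sigma_p\rangle$. On the orthogonal complement we have $\|e_be_{b'}\|\le\delta$ for $b\ne b'$ by \eqref{eq:YaYb}. There the sum has the same norm as the block matrix $(e_be_{b'})$, which is at most $1+(m_p-2)\delta$. So the average has norm at most $2\delta$. This proves the third case of (4), and shows that
\begin{equation}\label{eq:YaS}
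(Y_a\otimes\bV)\cap S=x_a\otimes Y_a\ \oplus\ \bigoplus_{p\in a}(\sigma_p-x_a)\otimes\langle\one,\sigma_p\rangle .
\end{equation}

\emph{Three tensor factors.} The subspaces $S'\otimes\bV$ and $\bV\otimes S$ commute, and their intersection is $\bigoplus_aY_a\otimes x_a\otimes Y_a$. The pair $(S\otimes\bV,\bV\otimes S')$ splits along the outer factors into the pairs $(Y_a,Y_b)$, and its intersection is $\bigoplus_{a,b}x_a\otimes(Y_a\cap Y_b)\otimes x_b$. This lies in $\bW$, by \eqref{eq:YaYb} and because $Y_a$ is spanned by $\one$ and the $\sigma_p$. The pair $(S\otimes\bV,\bV\otimes S)$ splits along the first factor into the pairs $(Y_a\otimes\bV,S)$, and its intersection lies in $\bW$ by \eqref{eq:YaS}. The remaining pair is the mirror image of this one. This proves (3) and the last case of (4).
\end{proof}

\subsection{The annihilation theorem}

We now introduce the quadratic algebra
\[
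P=T(\bV)/(\one,S,S') .
\]
In it we have $x_a\sigma_p=\sigma_px_a=0$ for every flag. Thus $P$ is a quotient of $U$, with $P_0=\bC$ and $P_1=V$. For a vertex $v$, let $Z_v=PY_v$ be the left ideal generated by $Y_v$. Then
\begin{equation}\label{eq:ann}
Z_ax_a=0,\qquad Z_p\sigma_p=0 .
\end{equation}

\begin{thm}\label{th:annihilation}
Suppose that $\cA$ is expanding.
\begin{enumerate}
\item Let $\Gamma$ and $\Gamma'$ be disjoint sets of vertices, such that $\Gamma\cup\Gamma'$ has at most five elements and contains a line. Then
\[
\Bigl(\sum_{v\in\Gamma}Z_v\Bigr)\cap\Bigl(\sum_{v'\in\Gamma'}Z_{v'}\Bigr)=\sum_{v\in\Gamma,\ v'\in\Gamma'}P\,(Y_v\cap Y_{v'}).
\]
\item Let $\gamma_f,\gamma'_f\in P_d$ be families indexed by flags, and suppose that
\[
\sum_{f=(a,p)}\bigl(\gamma_fx_a\otimes\sigma_p-\gamma'_f\sigma_p\otimes x_a\bigr)=0\quad\text{in }P_{d+1}\otimes V .
\]
Then there are elements $g_v\in P_d$, indexed by vertices, such that for every flag
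\[
\gamma_{a,p}-g_a-g_p\in Z_a,\qquad \gamma'_{a,p}-g_a-g_p\in Z_p .
\]
\end{enumerate}
\end{thm}

\begin{proof}
In a tensor power of $\bV$, let $S_i$ and $S'_i$ denote the subspaces obtained by placing $S$ and $S'$ in positions $i,i+1$. Since $\bV\otimes\one\subset S$ and $\one\otimes\bV\subset S'$, for $d\ge2$ the kernel of $\bV^{\otimes d}\to P_d$ is $\sum_{i<d}(S_i+S'_i)$.

(1) The statement is trivial in degree zero. In degree $d\ge1$, consider the subspaces $S_i,S_i'$ for $i<d$, together with the subspaces $\bV^{\otimes(d-1)}\otimes Y_v$ for $v\in\Gamma\cup\Gamma'$. Subspaces placed in disjoint positions commute, so each of these fails to commute with at most $8$ others. By Proposition \ref{prop:angles}(4), Lemma \ref{lem:pairwise} applies to this family.

An element of the left hand side gives a relation $\sum_{v\in\Gamma\cup\Gamma'}z_v=0$ with $z_v\in Z_v$. This lifts to a relation among our subspaces. For $d=1$, we use here that a multiple of $\one$ can be absorbed into $Y_a$, for a line $a\in\Gamma\cup\Gamma'$. Lemma \ref{lem:pairwise} now gives $z_v=\sum_{v'}z_{vv'}$ in $P$, with $z_{vv'}=-z_{v'v}\in P(Y_v\cap Y_{v'})$. Summing over $v\in\Gamma$, we obtain an element of the right hand side. The opposite inclusion is clear.

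(2) Suppose first that $d=0$. Then for some $y,y'\in\bV$ we have
\[
\sum_f\gamma_f\,x_a\otimes\sigma_p+y\otimes\one=\sum_f\gamma'_f\,\sigma_p\otimes x_a+\one\otimes y' .
\]
This tensor lies in $S\cap S'$. By Proposition \ref{prop:angles}(2), it can be written as
\[
\sum_a(n_a-1)g_a\,x_a\otimes x_a+\sum_pg_p\,\sigma_p\otimes\sigma_p .
\]
Using \eqref{eq:sum} and the basis $\one,\sigma_p$ of $Y_a$, we find $\gamma_{a,p}=\gamma'_{a,p}=g_a+g_p$.

Now let $d\ge1$. Lift $\sum\gamma_f\otimes x_a\otimes\sigma_p$ and $\sum\gamma_f'\otimes\sigma_p\otimes x_a$ to tensors $t\in S_{d+1}$ and $t'\in S'_{d+1}$ in $\bV^{\otimes(d+2)}$. After adding to $t$ an element of $\bV^{\otimes(d+1)}\otimes\one\subset S_{d+1}$, the hypothesis reads
\[
t-t'\in\sum_{i\le d}(S_i+S_i') .
\]
By Lemma \ref{lem:pairwise}, $t-t'$ is a sum of elements of the intersections of $S_{d+1}$ or $S'_{d+1}$ with $S_i$ or $S_i'$, where $i\le d$. The terms with $i<d$ vanish in $P_d\otimes V\otimes V$. The terms with $i=d$ lie in $\bV^{\otimes(d-1)}\otimes\bW$ by Proposition \ref{prop:angles}(3), so their images lie in
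\[
\sum_{(a,p)}\bigl(Z_a\otimes x_a\otimes\sigma_p+Z_p\otimes\sigma_p\otimes x_a\bigr).
\]
We may therefore change each $\gamma_{a,p}$ by an element of $Z_a$, and each $\gamma'_{a,p}$ by an element of $Z_p$, so that
\[
\sum_f\bigl(\gamma_f\otimes x_a\otimes\sigma_p-\gamma'_f\otimes\sigma_p\otimes x_a\bigr)=0\quad\text{in }P_d\otimes V\otimes V .
\]
It remains to apply the case $d=0$ to each coordinate in a basis of $P_d$.
\end{proof}

\section{Centralizers and filtrations}\label{sec:filtration}

In this section $\cA$ is expanding. We place $R$ in degree two, and denote by $\nu$ the least degree of a nonzero element of the kernel of $\partial\colon U\otimes R\to U\otimes V$. If the kernel is zero, we put $\nu=\infty$.

\subsection{Centralizers}

Fix a vertex. If it is a point $p$, let $y_1,\dots,y_r\in V$ be the vectors $x_a$, $a\ni p$, and put $c=\sigma_p$. If it is a line $a$, let $y_1,\dots,y_r\in V$ be the vectors $\sigma_p$, $p\in a$, and put $c=x_a$. In both cases $r\ge4$, the $y_i$ are linearly independent, their sum is a nonzero multiple of $c$, and they commute with $c$ in $U$.

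The following lemma is a graded Lie algebra analogue of Bieri's theorem on groups of cohomological dimension two with nontrivial centre \cite{Bieri}.

\begin{lem}\label{lem:centralizer}
Let $d\le\nu-2$ and $u_1,\dots,u_r\in U_{d-1}$. If $\sum_iu_iy_i\in Uc$, then all the $u_i$ are congruent modulo $Uc$.
\end{lem}

\begin{proof}
Replacing $u_i$ by $u_i-u_r$, we may assume that $u_r=0$. Let $\fw\subset\fh$ be the subalgebra generated by $y_1,\dots,y_{r-1}$. It commutes with $c$ and does not contain $c$. By the PBW theorem, $U/Uc$ is a free right $U(\fw)$-module with a homogeneous basis. It is therefore enough to show that a relation $\sum_{i<r}u_iy_i=0$ of degree at most $\nu-2$, with all $u_i\in U(\fw)$, is trivial.

Given such a relation, we can write $\sum_iu_i\otimes y_i=\partial\rho$ with $\rho\in U\otimes R$. Since $c$ commutes with the $u_i$, the element
\[
\sum_{i<r}u_i\otimes(c\otimes y_i-y_i\otimes c)-c\rho
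\]
of $U\otimes R$ is annihilated by $\partial$. Its degree is less than $\nu$, so it vanishes. The tensors $c\otimes y_i-y_i\otimes c$, $i<r$, are linearly independent, and hence $u_i\in cU$. By the PBW theorem, $cU\cap U(\fw)=0$.
\end{proof}

\begin{lem}\label{lem:local}
Let $N$ be a vector space with subspaces $N_1,N_2,N_3$ that pairwise intersect in zero. Let $d\le\nu-2$, and let $\eta_1,\dots,\eta_r\in N\otimes U_d$ satisfy the following conditions:
\begin{enumerate}
\item $\sum_i\eta_iy_i=0$;
\item all the $\eta_i$ are congruent modulo $N\otimes Uc$;
\item $\eta_i\in N_i\otimes U+N\otimes Uy_i$ for $i=1,2,3$.
\end{enumerate}
Then all the $\eta_i$ vanish.
\end{lem}

\begin{proof}
Let $B_i$ be the image of $U_{d-1}y_i$ in $(U/Uc)_d$. Since $r\ge4$, Lemma \ref{lem:centralizer} shows that the sum $B_1+B_2+B_3$ is direct. Choose a complement $B_0$ to it.

Let $w\in N\otimes(U/Uc)_d$ be the common class of the $\eta_i$. By (3), the component of $w$ in $N\otimes B_l$ lies in $N_i\otimes B_l$ for every $i\in\{1,2,3\}$ different from $l$. There are at least two such indices $i$, so $w=0$. If $d=0$ we are done.

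If $d>0$, we can write $\eta_i=\eta_i'c$. The elements $\eta'_i$ satisfy (1) because $U$ is a domain, and then they satisfy (2) by Lemma \ref{lem:centralizer}. They also satisfy (3). Indeed, $U$ is free over the polynomial ring $\bC[c,y_i]$, so $uc\in Uy_i$ implies $u\in Uy_i$, and we apply this in $(N/N_i)\otimes U$. We conclude by induction on $d$.
\end{proof}

\subsection{The filtration theorem}

We call a point $p$ \emph{separated} if there are three distinct lines $a_1,a_2,a_3$ through $p$ and points $p_i\in a_i$ different from $p$, such that no line of $\cA$ contains two of the points $p_i$, and
\begin{equation}\label{eq:separated}
UY_p\cap UY_{p_i}=Ux_{a_i},\qquad i=1,2,3 .
\end{equation}

\begin{thm}\label{th:criterion}
Let $\cA$ be an expanding arrangement. Suppose that all points outside some line of $\cA$ are separated. Then the Orlik--Solomon algebra of $\cA$ is Koszul.
\end{thm}

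\begin{proof}
By Lemma \ref{lem:koszul}, it is enough to derive a contradiction from the existence of a nonzero element $z\in U\otimes R$ of degree $\nu<\infty$ with $\partial z=0$.

\emph{The leading term.} For $y\in V$, let $y^P$ and $y^U$ be the commuting operators on $P\otimes U$ given by right multiplication by $y$ in the two factors. Since $U$ is an enveloping algebra, letting $y$ act as $y^P+y^U$ makes $P\otimes U$ a right $U$-module. Its map $\partial$ is accordingly a sum $\partial^P+\partial^U$. The module map $U\to P\otimes U$ that sends $1$ to $1\otimes1$ is injective, as one sees from its component in $P_0\otimes U$.

Write the image of $z$ as $\sum_jz_j$, with $z_j\in P_{\nu-2-j}\otimes U_j\otimes R$, and let $j$ be the least index with $z_j\ne0$. Then
\begin{equation}\label{eq:leading}
\partial^Pz_j=0,\qquad \partial^Uz_j+\partial^Pz_{j+1}=0 .
\end{equation}
Write $z_j=\sum_f\gamma_f\otimes r_f$. By \eqref{eq:gauge}, changing $\gamma_{a,p}$ by $g_a+g_p$ does not change $z_j$. We apply Theorem \ref{th:annihilation}(2) to the first equation of \eqref{eq:leading}, coordinate by coordinate in a basis of $U_j$. It allows us to assume that $\gamma_{a,p}\in(Z_a\cap Z_p)\otimes U_j$. By Theorem \ref{th:annihilation}(1), we have $Z_a\cap Z_p=Px_a+P\sigma_p$. Hence $j\le\nu-3$, and
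\begin{equation}\label{eq:gamma}
\gamma_{a,p}=\alpha_{a,p}\,x_a^P+\beta_{a,p}\,\sigma_p^P
\end{equation}
for some $\alpha_{a,p},\beta_{a,p}\in P_{\nu-3-j}\otimes U_j$.

\emph{The local syzygies.} Define elements of $P\otimes U_{j+1}$ by
\[
\xi_{a,p}=\alpha_{a,p}\,x_a^U-\frac1{n_a-1}\sum_{p'\in a}\alpha_{a,p'}\,\sigma_{p'}^U,
\qquad
\eta_{a,p}=\beta_{a,p}\,\sigma_p^U-\sum_{a'\ni p}\beta_{a',p}\,x_{a'}^U .
\]
For a fixed line $a$, the family $(\xi_{a,p})_{p\in a}$ satisfies conditions (1) and (2) of Lemma \ref{lem:local}. So does the family $(\eta_{a,p})_{a\ni p}$ for a fixed point $p$. Their degree in $U$ is $j+1\le\nu-2$.

Substituting \eqref{eq:gamma}, and using the identities $(n_a-1)x_a=\sum_{p\in a}\sigma_p$ and $\sigma_p=\sum_{a\ni p}x_a$ in the last tensor factor $V$, we obtain
\[
\partial^Uz_j=\sum_{(a,p)}\bigl(\xi_{a,p}\,x_a^P\otimes\sigma_p-\eta_{a,p}\,\sigma_p^P\otimes x_a\bigr).
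\]
The element $\partial^Pz_{j+1}$ has the same form, with two equal families of coefficients. Thus the second equation of \eqref{eq:leading} and Theorem \ref{th:annihilation}(2) give, for every flag,
\begin{equation}\label{eq:compatible}
\xi_{a,p}-\eta_{a,p}\in(Z_a+Z_p)\otimes U .
\end{equation}
Call a line $a$ \emph{good} if $\xi_{a,p}\in Z_a\otimes U$ for all $p\in a$. Call a point $p$ \emph{good} if $\eta_{a,p}\in Z_p\otimes U$ for all $a\ni p$. We shall show that all vertices are good.

\emph{Separated points are good.} Let $p$ be separated, with lines $a_i$ and points $p_i$ as in the definition. By \eqref{eq:compatible},
\[
\eta_{a_i,p}\equiv\eta_{a_i,p_i}+(\xi_{a_i,p}-\xi_{a_i,p_i})\pmod{(Z_p+Z_{a_i}+Z_{p_i})\otimes U}.
\]
The left hand side lies in $P\otimes UY_p$. The right hand side lies in $P\otimes UY_{p_i}$, since the difference in brackets lies in $P\otimes Ux_{a_i}$. By \eqref{eq:separated}, we conclude that
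\[
\eta_{a_i,p}\in(Z_p+Z_{a_i}+Z_{p_i})\otimes U+P\otimes Ux_{a_i}.
\]
This is condition (3) of Lemma \ref{lem:local} for $N=P/Z_p$, with $N_i$ the image of $Z_{a_i}+Z_{p_i}$.

To see that $N_i\cap N_l=0$ for $i\ne l$, apply Theorem \ref{th:annihilation}(1) to $\Gamma=\{p,a_i,p_i\}$ and $\Gamma'=\{a_l,p_l\}$. By Proposition \ref{prop:angles}(1), we have $Y_{a_i}\cap Y_{a_l}=\langle\one,\sigma_p\rangle$, while $Y_{a_i}\cap Y_{p_l}$, $Y_{p_i}\cap Y_{a_l}$ and $Y_{p_i}\cap Y_{p_l}$ vanish. So the intersection in that theorem lies in $Z_p$, as required. Lemma \ref{lem:local} now shows that $p$ is good.

\emph{A vertex incident to three good vertices is good.} Let $v$ be incident to good vertices $v_1,v_2,v_3$. Put $N=P/Z_v$, and let $N_i$ be the image of $Z_{v_i}$. Condition (3) of Lemma \ref{lem:local} follows from \eqref{eq:compatible}. For $i\ne l$ we have $Y_{v_i}\cap Y_{v_l}\subset Y_v+\bC\one$ by Proposition \ref{prop:angles}(1). Theorem \ref{th:annihilation}(1) for $\Gamma=\{v,v_i\}$ and $\Gamma'=\{v_l\}$ then gives $N_i\cap N_l=0$. Hence $v$ is good.

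\emph{Conclusion.} All points outside a certain line are good by hypothesis. Therefore all the other lines are good, then the points on that line, and finally that line itself. For two points $p,p'$ on a line $a$, we now have
\[
(\alpha_{a,p}-\alpha_{a,p'})\,x_a^U=\xi_{a,p}-\xi_{a,p'}\in Z_a\otimes U .
\]
Since $U$ is a domain, $\alpha_{a,p}-\alpha_{a,p'}\in Z_a\otimes U$. By \eqref{eq:ann}, the element $\alpha_{a,p}\,x_a^P$ does not depend on $p$. In the same way, $\beta_{a,p}\,\sigma_p^P$ does not depend on $a$. Thus \eqref{eq:gamma} and \eqref{eq:gauge} give $z_j=0$, which is a contradiction.
\end{proof}

\section{The freeness question}\label{sec:freeness}

\subsection{Punctured nets}

Let $q$ be a prime power and put $k=\lfloor q^{1/3}\rfloor$.

\begin{lem}\label{lem:slopes}
If $q$ is large enough, there is a set $K\subset\bF_q$ of $k$ elements such that
\[
\Bigl|\sum_{r\in K\setminus\{s\}}\psi\Bigl(\frac1{r-s}\Bigr)\Bigr|\le k^{3/4},\qquad
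\Bigl|\sum_{r\in K\setminus\{s,t\}}\chi\Bigl(\frac{r-s}{r-t}\Bigr)\Bigr|\le k^{3/4}
\]
for all distinct $s,t\in\bF_q$, all nontrivial additive characters $\psi$, and all nontrivial multiplicative characters $\chi$.
\end{lem}

\begin{proof}
Choose $k$ elements of $\bF_q$ independently and uniformly. They are distinct with probability at least $1-k^2/q$. Counting the excluded values of $r$ as zero terms, each sum has $k$ independent terms of modulus at most $1$ and mean $-1/q$. By Hoeffding's inequality \cite{Hoeffding}, it exceeds $k^{3/4}$ in modulus with probability $O(\exp(-\kappa\sqrt k))$, for an absolute constant $\kappa>0$. There are at most $2q^3$ sums.
\end{proof}

Fix such a set $K$. Let $\cA_q$ consist of the line at infinity and the affine lines
\[
y=sx+e,\qquad s\in K,\quad e\in\bF_q\setminus\{0\}.
\]
The points of $\cA_q$ are the $q^2-1$ nonzero points of $\bF_q^2$, each of multiplicity $k$ or $k-1$, and $k$ points at infinity, each of multiplicity $q$.

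\begin{prop}\label{prop:expanding}
If $q$ is large enough, the arrangement $\cA_q$ is expanding.
\end{prop}

\begin{proof}
We have $m_p-1\ge k-2$ for all points. The second singular value of a matrix is at most its distance, in operator norm, from any matrix of rank one. We describe the bipartite graph behind $M_{a,b}$, at first counting also the $k$ deleted lines through the origin as edges. Removing them removes a matching, which changes the adjacency matrix by a matrix of norm at most $1$.

If $b$ is the line at infinity, the graph is complete bipartite.

If $a$ and $b$ are the parallel lines $y=sx+e$ and $y=sx+e'$, we index their affine points by the coordinate $x$. The edges join $x$ to $x+(e'-e)/(r-s)$, for $r\in K\setminus\{s\}$.

If $a$ and $b$ have different slopes $s,t$ and meet at $o$, we write their other affine points as $o+u(1,s)$ and $o+v(1,t)$, with $u,v\in\bF_q^\times$. The edges between them join $u$ to $v=u(r-s)/(r-t)$, for $r\in K\setminus\{s,t\}$. There is also one point at infinity on each side. The corresponding row and column of $M_{a,b}$ have norm at most $(k-2)^{-1/2}$.

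In the last two cases, the adjacency matrix on the affine points is diagonalized by the characters of $\bF_q$ or $\bF_q^\times$. By Lemma \ref{lem:slopes}, it is within $k^{3/4}$ of a constant matrix. In all cases, the second singular value of $M_{a,b}$ is therefore at most
\[
\frac{k^{3/4}+1}{k-2}+\frac2{\sqrt{k-2}},
\]
which tends to zero as $q$ grows.
\end{proof}

\begin{prop}\label{prop:separated}
If $q$ is large enough, every affine point of $\cA_q$ is separated.
\end{prop}

\begin{proof}
Let $p$ be an affine point and $a$ a line through it. Let $\ell\notin\cA_q$ be the line through the origin parallel to $a$. Call an affine point $p'\in a$, $p'\neq p$, \emph{admissible} if no affine point of $\ell$ is joined by lines of $\cA_q$ to both $p$ and $p'$. All but at most $k^2+1$ affine points of $a$ are admissible.

A point outside $a$ is joined to at most $k$ affine points of $a$. For $q>k^2+2k+1$, we can therefore take three lines through $p$ and choose admissible points on them, no two of which are joined by a line of $\cA_q$. It remains to prove that $UY_p\cap UY_{p'}=Ux_a$ for an admissible point $p'\in a$.

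Let $\mathcal N$ be the set of lines other than $a$ through $p$ or $p'$. Let $F$ be the free Lie algebra on the symbols $x_b$, $b\in\mathcal N$. Let $F'$ be the free Lie algebra on the symbols $x_v$, where $v$ runs over the affine lines of $\cA_q$ with the slope of $a$. We let $F'$ act on $F$ by derivations, according to the rule
\begin{equation}\label{eq:action}
[x_v,x_b]=\Bigl[x_b,\sum_{b'\in\mathcal N,\ b'\ni v\cap b}x_{b'}\Bigr].
\end{equation}
Send the generators of $\fh$ just named to the same symbols in $F\rtimes F'$, and the generators of all other affine lines to zero. At an affine point outside $\ell$, the relations of $\fh$ hold by \eqref{eq:action}. At an affine point of $\ell$ they hold because at most one line of $\mathcal N$ passes through it. The relations at infinity follow from the affine ones by \eqref{eq:gauge}. We thus obtain a homomorphism $\fh\to F\rtimes F'$.

Let $\fg\subset\fh$ be the subalgebra generated by $Y_p+Y_{p'}$. The relations of $\fh$ at $p$ and $p'$ show that $\fg$ is a quotient of $F\rtimes\bC x_a$. The homomorphism above maps $\fg$ back onto $F\rtimes\bC x_a$, fixing the generators. Hence $\fg=F\rtimes\bC x_a$.

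Consequently $U(\fg)/U(\fg)x_a$ is identified with the free associative algebra $U(F)$. By \eqref{eq:action}, the image of $U(\fg)Y_p$ is spanned by the words ending with a line through $p$, and similarly for $p'$. These two images intersect in zero, so $U(\fg)Y_p\cap U(\fg)Y_{p'}=U(\fg)x_a$. Since $U$ is free over $U(\fg)$, the same equality holds in $U$.
\end{proof}

\subsection{The main theorem}

We can now answer the questions of the introduction over finite fields.

\begin{thm}\label{th:main}
For every sufficiently large prime power $q$, the Orlik--Solomon algebra of the arrangement $\cA_q$ over $\bF_q$, with coefficients in any field of characteristic zero, is Koszul. Its Poincar\'e polynomial is
\[
(1+t)\bigl(1+b_1t+(qb_1-q^2+1)t^2\bigr),\qquad b_1=k(q-1),
\]
and the quadratic factor is irreducible over $\mathbb Q$. In particular, $\cA_q$ is not free.
\end{thm}

\begin{proof}
The Koszul property follows from Propositions \ref{prop:expanding} and \ref{prop:separated} and Theorem \ref{th:criterion}. There are $b_1=k(q-1)$ affine lines, each containing $q$ affine points, and there are $q^2-1$ affine points in total. So \eqref{eq:poincare} gives $b_2=qb_1-(q^2-1)$. The discriminant of the quadratic factor is
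\[
b_1^2-4b_2=(b_1-2q)^2-4 .
\]
This is not a square, since $b_1-2q>2$. By Terao's factorization theorem, $\cA_q$ is not free.
\end{proof}

Taking products with Boolean arrangements gives examples of every rank at least three.

\begin{rem}\label{rem:complex}
By Hirzebruch's inequality \cite{Hirzebruch}, a complex line arrangement that is not a pencil has a point of multiplicity two or three. It is therefore never expanding, and Theorem \ref{th:criterion} says nothing about it. Whether a complex arrangement with a Koszul Orlik--Solomon algebra must be free remains open. Theorem \ref{th:main} shows that a positive answer cannot come from an argument that works over all fields of definition.
\end{rem}

\end{document}
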